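\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\zee}{{\mathbb Z}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\inv}{^{-1}}
\newcommand{\dcfa}{{\rm DCF}_m{\rm A}}
\newcommand{\Had}{H^{\rm ad}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Trace fields and groups definable in partial differential fields with an automorphism}
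\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bustamante Medina, Chatzidakis and Montenegro described the Zariski dense subgroups of a simple algebraic group that are definable in an existentially closed partial differential field with an automorphism. We give a short proof of their theorem. The derivations and the automorphism are handled together, by one density statement about the adjoint trace field. Cassidy's theorem, on which the original proof rests, is not assumed and is reproved along the way.
\end{abstract}

\section{Introduction}

In a field with operators, the obvious way to obtain a Zariski dense subgroup of a simple algebraic group is to take its points in a subfield cut out by the operators. Several theorems say that there is essentially no other way. The first is due to P.~J.~Cassidy (\cite{Ca}, Theorem~19).

\medskip\noindent
{\bf Theorem}. {\em Over a differentially closed field $(\calu,\Delta)$ of characteristic $0$, every Zariski dense differential algebraic subgroup of a simple Chevalley group $H$ is conjugate to $H(L)$, where $L$ is the field of constants of some commuting $\calu$-linear combinations of the derivations.}

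\medskip\noindent
For one derivation, shorter proofs were found by A.~Buium \cite{Bu}, using jet groups, and by A.~Pillay \cite{Pi}, in finite rank. The analogue for difference fields is due to Z.~Chatzidakis, E.~Hrushovski and Y.~Peterzil (\cite{CHP}, Proposition~7.10); see also the appendix of \cite{DHW}. R.~Bustamante Medina, Z.~Chatzidakis and S.~Montenegro (\cite{BCM}, Theorem~4.1) then treated $\dcfa$, the theory of existentially closed fields of characteristic $0$ with $m$ derivations and an automorphism $\si$, all commuting. We prove their theorem in the following form. Here $\Had=\Ad(H)$ is the adjoint group, which is identified with $H$ when $H$ is centerless.

\medskip\noindent
{\bf Theorem \ref{main}}. {\em Let $\calu\models\dcfa$, let $H$ be a simple algebraic group defined over $\rat$, and let $G\leq H(\calu)$ be definable and Zariski dense. There are $g\in H(\calu)$ and a field of constants $L$ such that the Kolchin closure of $G^g$ is $H(L)$, and either $G^g=H(L)$, or $G^g\leq H(L\cap\fix(\si^n))$ for some $n\geq1$.

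In the second case, the $\si$-$\Delta$-closure of $\Ad(G^g)$ is
$$P=\{h\in\Had(L)\mid \si^\ell(h)=\varphi(h)\}$$
for some $\ell\geq1$ and some algebraic automorphism $\varphi$ of $\Had$ defined over $L$. The group $\Ad(G^g)$ has finite index in $P$, and equals $P$ if it is quantifier-free definable.}

\medskip\noindent
The statement in \cite{BCM} first replaces $G$ by a definable subgroup $G_0$ of finite index; we may take $G_0=G$. Its last clause, for centerless $H$, is printed as an equality $G_0^g=P$. The proof there begins by passing to the $\si$-$\Delta$-closure, and the equality has to be understood for that closure, as above: read literally, it fails in $\PGL_2$ (Remark~\ref{example}). For completeness, Theorem~\ref{component} gives an exact formula for a definable subgroup of finite index of $G$ itself.

The proof in \cite{BCM} starts from Cassidy's theorem. It applies Goursat's lemma to the prolongations of $G$, and identifies the resulting isomorphism using the Borel--Tits theorem, a theorem of Suer on definable subfields, and the rigidity of fields of constants. It ends by solving a difference equation in $H(L)$.

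We use none of these. Let $k$ be the field generated by the traces of $\Ad(G)$. Finitely many operators $\si^i\delta^\alpha$ can be packed into one ring homomorphism $f$ from $k$ to a finite-dimensional $\calu$-algebra $A$, whose image spans $A$. We show that the matrices $f(\Ad(G))$ span the whole matrix algebra over $A$. The Lie algebra of their Zariski closure therefore comes from an ideal of $A$, and this ideal cannot be proper. So $\Ad(G)$ satisfies no equations beyond those of $\Had$ and those of $k$.

The ingredients have well-known sources. Descent to the trace field is due to E.~B.~Vinberg \cite{Vi}. The principle that a Zariski dense group is as large as its adjoint traces allow, and its study through the adjoint action, come from the work of B.~Weisfeiler \cite{We} and R.~Pink \cite{Pk1,Pk2} on strong approximation. Absorbing traces with a Capelli polynomial is a device of Yu.~P.~Razmyslov (see \cite{Ra}). Truncated Taylor expansions are the usual way to form jet groups, as in \cite{Bu}, and commuting bases of derivations are treated in Chapter~0 of \cite{Ko}. What we add is the combination of these ideas in the present setting.

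\medskip\noindent
Section~2 contains the preliminaries, and Section~3 the density result. The main theorem is proved in Section~4. Section~5, on which the main theorem does not depend, describes the smallest subgroup of finite index.

\section{Preliminaries}

{\bf Notation and conventions.} All fields have characteristic $0$. We fix a model $(\calu,\Delta,\si)$ of $\dcfa$, with $\Delta=\{\delta_1,\ldots,\delta_m\}$. By existential closedness, $\calu$ is algebraically closed and the $\delta_i$ are linearly independent over $\calu$. Definable means definable with parameters. Simple algebraic groups are connected and may have a finite center, and linear groups are embedded in some $\SL_d$. We write $G^g=g\inv Gg$.

\subsection{Differential and difference algebra}

A {\em $\si$-$\Delta$-polynomial} is a polynomial over $\calu$ in the expressions $\si^i\delta^\alpha x_j$, where $i\in\zee$ and $\alpha\in\nat^m$. It is a {\em $\Delta$-polynomial} if only $i=0$ occurs. Their zero sets define the {\em $\si$-$\Delta$-topology} and the {\em Kolchin topology} respectively. A {\em field of constants} is the common kernel of a set of commuting elements of $\calu\Delta$, the $\calu$-span of $\Delta$. Such a field is algebraically closed.

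Put $\nabla a=(\delta_1a,\ldots,\delta_ma)\in\calu^m$. To a subfield $k$ of $\calu$ we attach an integer $\ell\geq0$ and two sets $L\supseteq K\supseteq k$, by
\begin{equation}\label{data}
\begin{gathered}
\ell\zee=\{i\in\zee\mid \si^i|_k={\rm id}\},\\
L=\{a\in\calu\mid \nabla a\in{\rm span}_\calu\nabla(k)\},\qquad K=L\cap\fix(\si^\ell).
\end{gathered}
\end{equation}
Thus $K=L$ if $\ell=0$.

\begin{lem}\label{taylor}
\begin{enumerate}
\item $L$ is a field of constants.
\item Given finitely many $\si$-$\Delta$-polynomials, there are a finite-dimensional commutative $\calu$-algebra $A$ and a ring homomorphism $f:K\to A$ such that $f(k)$ spans $A$ over $\calu$, and such that on tuples $x$ from $K$ each given polynomial is an ordinary polynomial in the $\calu$-coordinates of $f(x)$.
\item For $\Delta$-polynomials, the same holds with $L$ in place of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
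(1) Choose $t_1,\ldots,t_r\in k$ such that the $\nabla t_j$ form a basis of ${\rm span}_\calu\nabla(k)$. Choose $t_{r+1},\ldots,t_m\in\calu$ such that $\nabla t_1,\ldots,\nabla t_m$ is a basis of $\calu^m$. The formula $\nabla a=\sum_jD_j(a)\nabla t_j$ defines a basis $D_1,\ldots,D_m$ of $\calu\Delta$, with $D_jt_j=1$ and $D_it_j=0$ for $i\neq j$. The commutator $[D_i,D_j]$ lies in $\calu\Delta$ and kills $t_1,\ldots,t_m$, so it is $0$. Finally, $L$ is the common kernel of $D_{r+1},\ldots,D_m$.

(2) Each $\delta^\alpha$ is a $\calu$-linear combination of monomials $D^\beta$, and those involving one of $D_{r+1},\ldots,D_m$ vanish on $L$. On $K$, the operator $\si^i\delta^\alpha=\delta^\alpha\si^i$ depends only on $i$ modulo $\ell$. Hence, on $K$, the given polynomials are polynomials in the $\si^iD^\beta x_j$, where $\beta\in\nat^r$, $|\beta|\leq n$ for some $n$, and $i$ runs over a finite non-empty set $I$ of integers which are distinct modulo $\ell$. Put
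$$A=\prod_{i\in I}\calu[\varepsilon_1,\ldots,\varepsilon_r]/(\varepsilon_1,\ldots,\varepsilon_r)^{n+1},\qquad
f(a)=\Bigl(\sum_{|\beta|\leq n}\si^i(D^\beta a)\frac{\varepsilon^\beta}{\beta!}\Bigr)_{i\in I}.$$
By the Leibniz rule $f$ is a ring homomorphism, so the span $B$ of $f(k)$ is a subalgebra of $A$. The embeddings $\si^i|_k$, $i\in I$, are distinct, hence linearly independent, so $B$ maps onto $A/{\rm rad}(A)=\calu^I$. Idempotents lift uniquely modulo nilpotent ideals, so $B$ contains the identity $e_i$ of each factor of $A$. It then contains $e_i\bigl(f(t_j)-\si^i(t_j)\bigr)=e_i\varepsilon_j$ for $j\leq r$. Thus $B=A$.

(3) Use the same construction with $I=\{0\}$.
\end{proof}

\subsection{Model theory of differential and difference fields}

We write $\calu(a)_{\si,\Delta}$ for the difference-differential field generated by $a$ over $\calu$.

\begin{fact}\label{LS} (Le\'on S\'anchez, \cite{LS}, Propositions 3.1, 3.3 and 3.4)
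\begin{enumerate}
\item In a model of $\dcfa$, the model-theoretic algebraic closure of a set is the field-theoretic algebraic closure of the difference-differential field it generates.
\item The completions of $\dcfa$ eliminate imaginaries.
\item For $\ell\geq1$, $(\calu,\Delta,\si^\ell)$ is a model of $\dcfa$.
\end{enumerate}
\end{fact}

Item (3) is needed only in Section~5. The next lemma is known (compare Section~2.2 of \cite{BCM}); we include a direct proof. Its hypothesis says that $P$ is irreducible and $G$ is dense in $P$, for the $\si$-$\Delta$-topology.

\begin{lem}\label{index}
Let $G\leq P$ be definable subgroups of $\SL_d(\calu)$. Assume:
\begin{itemize}
\item[$(*)$] if none of the $\si$-$\Delta$-polynomials $p_1,\ldots,p_s$ vanishes identically on $P$, then they are all non-zero at some point of $G$.
\end{itemize}
Then $[P:G]$ is finite. If $G$ is quantifier-free definable, then $G=P$.
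\end{lem}

\begin{proof}
Let $\calu^*$ be a $|\calu|^+$-saturated elementary extension, and let $a\in P^*$. Condition $(*)$ is a first-order scheme, so it holds for $G^*$. Replacing $p_j(x)$ by $p_j(ax)$, we see that it also holds for the coset $aG^*$. By saturation there is $c\in aG^*$ such that every $\si$-$\Delta$-polynomial over $\calu(a)_{\si,\Delta}$ vanishing at $c$ vanishes on $P^*$.

Suppose that $\sum\lambda_jp_j(c)=0$, where the $p_j$ have coefficients in $\calu$ and the $\lambda_j\in\calu(a)_{\si,\Delta}$ are linearly independent over $\calu$. Then $\sum\lambda_jp_j$ vanishes on $P$. So each $p_j$ vanishes on $P$, hence on $P^*$, and $p_j(c)=0$. Thus $\calu(a)_{\si,\Delta}$ and $\calu(c)_{\si,\Delta}$ are linearly disjoint over $\calu$. By Fact~\ref{LS}(1),(2), the coset $aG^*=cG^*$ has a code in $\acl(\calu a)\cap\acl(\calu c)=\calu$. There are therefore at most $|\calu|$ cosets, and by saturation finitely many.

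If $G$ is quantifier-free definable, then, being constructible and dense in the irreducible set $P$, it contains a non-empty open subset of $P$. Every coset of $G$ in $P$ is dense, so it meets $G$. Hence $G=P$.
\end{proof}

\subsection{Some well-known group-theoretic results}

\begin{fact}\label{groups}
\begin{enumerate}
\item Let $H$ be a simple algebraic group over $\calu$, with Lie algebra $V$. Then $\Had$ is the identity component of $\Aut(V)$, and its Lie algebra is $\ad(V)\simeq V$. It acts irreducibly on $V$, so by Burnside's theorem every Zariski dense subgroup of $\Had(\calu)$ spans ${\rm End}(V)$.
\item Let $X$ be a connected linear algebraic group over a field $k$, and let $f:k\to A$ be a ring homomorphism to a finite-dimensional commutative $\calu$-algebra. Then the group $X(A)$ of points over $A$, taken via $f$, is a connected algebraic group over $\calu$, with Lie algebra $\Lie(X)\otimes_kA$.
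\item Let $X$ be a linear algebraic group over a field $F$. If $X(F)$ is generated by unipotent elements, it has no proper subgroup of finite index. This is the case if $X$ is simple and $F$ is algebraically closed.
\end{enumerate}
\end{fact}

For the connectedness in (2), note that reduction modulo ${\rm rad}(A)$ maps $X(A)$ onto a product of connected groups, by smoothness, and that the kernel is unipotent, hence connected. For (3), a unipotent element $u$ lies in the divisible subgroup $\exp(\rat\log u)$ of $X(F)$.

\section{The density result}

Let $H$ be a simple algebraic group over $\rat$, of dimension $N$. A $\rat$-basis of its Lie algebra identifies $V=\Lie(H)\otimes\calu$ with $\calu^N$, and $\Had$ with a $\rat$-subgroup of $\SL_N$. In this section $\Gamma$ is any Zariski dense subgroup of $\Had(\calu)$, and
$$k=\rat(\tr\gamma\mid\gamma\in\Gamma)$$
is its {\em trace field}. The operators play no role here.

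\begin{lem}[Vinberg]\label{vinberg}
There is $b\in\GL_N(\calu)$ whose columns form a basis of $V$ with structure constants in $k$, and such that the $k$-span of $b\inv\Gamma b$ is $M_N(k)$.
\end{lem}

\begin{proof}
By Fact~\ref{groups}(1), $\Gamma$ contains a basis of $M_N(\calu)$. The form $\tr(xy)$ is non-degenerate and takes values in $k$ on $\Gamma$, so every element of $\Gamma$ has coordinates in $k$ in this basis. The $k$-span $E$ of $\Gamma$ is thus a $k$-form of the algebra $M_N(\calu)$.

As $\Gamma\subset E$, its Zariski closure $\Had$ is defined over $k$ for this $k$-structure, and so is its tangent space $\ad(V)$ at $1$. Hence $\mathfrak g=\{v\in V\mid\ad v\in E\}$ is a $k$-form of the Lie algebra $V$. It is stable under $\Gamma$, because $\ad(\gamma v)=\gamma(\ad v)\gamma\inv$. Take for $b$ a basis of $\mathfrak g$. Then $b\inv Eb\subseteq M_N(k)$, and the dimensions agree.
\end{proof}

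Put $\Gamma'=b\inv\Gamma b\leq\GL_N(k)$ and $H'=b\inv\Had b$. Being the Zariski closure of $\Gamma'$, the group $H'$ is defined over $k$. Let $R$ be the $\rat$-span of $\Gamma'$. It is a subring of $M_N(k)$, and it spans $M_N(\calu)$ over $\calu$.

\begin{lem}\label{capelli}
There is an invertible matrix $s\in R$ such that $\tr(\gamma)s\in R$ for all $\gamma\in\Gamma'$.
\end{lem}

\begin{proof}
Let $q=N^2$, and consider on $M_N(\calu)$ the Capelli polynomial
$$C(x;y)=\sum_{w\in{\rm Sym}(q)}{\rm sgn}(w)\,y_0x_{w(1)}y_1x_{w(2)}\cdots x_{w(q)}y_q.$$
It is multilinear, and alternating in $x_1,\ldots,x_q$. Left multiplication by $\gamma$ has trace $N\tr(\gamma)$ on the $q$-dimensional space $M_N(\calu)$, so
$$N\tr(\gamma)\,C(x;y)=\sum_{j=1}^qC(x_1,\ldots,\gamma x_j,\ldots,x_q;y).$$
Hence, if $W\subseteq R$ is the $\rat$-span of the values of $C$ on $R$, then $\tr(\gamma)W\subseteq R$ for all $\gamma\in\Gamma'$.

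By multilinearity, the $\calu$-span of $W$ is the span of all values of $C$, which is a two-sided ideal of $M_N(\calu)$. This ideal is non-zero. Indeed, let $x_j=e_{a_jb_j}$ enumerate the matrix units, and put $y_j=e_{b_ja_{j+1}}$, with $b_0=a_{q+1}=1$. Only the term $w={\rm id}$ survives, and $C(x;y)=e_{11}$. So $W$ contains a basis of $M_N(\calu)$. As $\rat$ is infinite, the determinant is non-zero at some $s\in W$.
\end{proof}

\begin{prop}\label{dense}
Let $A$ be a finite-dimensional commutative $\calu$-algebra, and let $f:k\to A$ be a ring homomorphism whose image spans $A$. Then $f(\Gamma')$ is Zariski dense in $H'(A)$.
\end{prop}

\begin{proof}
Let $S$ be the $\calu$-span of $f(\Gamma')$ in $M_N(A)$. We first show that $S=M_N(A)$. It is a finite-dimensional subalgebra, so it contains the inverse of each of its elements which is invertible in $M_N(A)$. Therefore $\{a\in k\mid f(a)\cdot1\in S\}$ is a subfield of $k$. It contains each $\tr(\gamma)$, since by Lemma~\ref{capelli}
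$$f(\tr\gamma)\cdot1=f(\tr(\gamma)s)\,f(s)\inv\in S.$$
So this subfield is $k$. By Lemma~\ref{vinberg}, $S$ then contains $f(M_N(k))$, which spans $M_N(A)$.

Let $X$ be the Zariski closure of $f(\Gamma')$. By Fact~\ref{groups}(1),(2), the Lie algebra of $H'(A)$ is identified through $\ad$ with $\mathfrak g\otimes_kA=A^N$, and the adjoint action of $f(\gamma)$ becomes multiplication by the matrix $f(\gamma)$. The $\calu$-subspace $\Lie(X)$ of $A^N$ is stable under $f(\Gamma')$, hence under $S=M_N(A)$. It is therefore $J\oplus\cdots\oplus J$ for an ideal $J$ of $A$.

Suppose that $J$ lies in a maximal ideal $\mathfrak m$. Then the reduction map $X\to\GL_N(A/\mathfrak m)$ has zero differential, and so has finite image. But $k\to A/\mathfrak m$ is injective, so this image contains a copy of the infinite group $\Gamma'$, a contradiction. Hence $J=A$, and $X=H'(A)$ because $H'(A)$ is connected.
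\end{proof}

\section{Definable subgroups of simple algebraic groups}

\begin{thm}\label{main}
Let $H$ be a simple algebraic group defined over $\rat$, and let $G\leq H(\calu)$ be definable and Zariski dense. There are $g\in H(\calu)$ and a field of constants $L$ such that the Kolchin closure of $G^g$ is $H(L)$, and one of the following holds.
\begin{itemize}
\item[(a)] $G^g=H(L)$.
\item[(b)] $G^g\leq H(L\cap\fix(\si^n))$ for some $n\geq1$. Moreover, there are $\ell\geq1$ and an algebraic automorphism $\varphi$ of $\Had$, defined over $L$, such that the $\si$-$\Delta$-closure of $\Ad(G^g)$ is
$$P=\{h\in\Had(L)\mid\si^\ell(h)=\varphi(h)\}.$$
The group $\Ad(G^g)$ has finite index in $P$, and equals $P$ if it is quantifier-free definable.
\end{itemize}
\end{thm}

\begin{proof}
Apply Section~3 to $\Gamma=\Ad(G)$, obtaining $k$, $b$, $\Gamma'$ and $H'$. Let $\ell$, $L$ and $K$ be attached to $k$ by (\ref{data}). By Lemma~\ref{taylor}(1), $L$ is a field of constants, so $k^{alg}\subseteq L$.

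\medskip\noindent
{\bf Claim 1}. After conjugating $G$, we may assume that $b\in\GL_N(k^{alg})$, and hence that $G\leq H(L)$.

\smallskip\noindent
The bases of $V$ having the same structure constants as $b$ form a variety defined over $k$, namely $\Aut(V)b$. By Fact~\ref{groups}(1), $\Had b$ is one of its irreducible components. It is therefore defined over $k^{alg}$, and has a $k^{alg}$-point $\Ad(g)\inv b$, with $g\in H(\calu)$. Replace $G$ by $G^g$ and $b$ by this point; this does not change $k$, $\Gamma'$ or $H'$. Now $\Gamma=b\Gamma'b\inv\leq\Had(L)$. As $\Ad$ is an isogeny defined over $\rat$ and $L$ is algebraically closed, $G\leq H(L)$.

\medskip\noindent
{\bf Claim 2}. The Kolchin closure of $G$ is $H(L)$.

\smallskip\noindent
The group $H(L)$ is Kolchin closed. Let $p$ be a $\Delta$-polynomial vanishing on $G$, and take $f:L\to A$ as in Lemma~\ref{taylor}(3). By Proposition~\ref{dense}, $f(\Gamma)$ is Zariski dense in $f(b)H'(A)f(b)\inv=\Had(A)$. So $\Ad$ maps the Zariski closure of $f(G)$ in $H(A)$ onto $\Had(A)$. Since $H(A)$ is connected and has the same dimension as $\Had(A)$, this closure is $H(A)$. On $H(L)$, $p(x)$ is a polynomial in $f(x)$. That polynomial vanishes on $f(G)$, hence on $H(A)$, and so $p$ vanishes on $H(L)$.

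\medskip\noindent
{\bf Claim 3}. The $\si$-$\Delta$-closure of $\Gamma$ is $P:=bH'(K)b\inv$. The index $[P:\Gamma]$ is finite, and is $1$ if $\Gamma$ is quantifier-free definable.

\smallskip\noindent
The group $H'(K)$ is definable and $\si$-$\Delta$-closed, and contains $\Gamma'$. Let $p_1,\ldots,p_s$ be $\si$-$\Delta$-polynomials, none vanishing identically on $H'(K)$, and take $f:K\to A$ as in Lemma~\ref{taylor}(2). The corresponding polynomials in $f(x)$ are non-zero functions on the irreducible variety $H'(A)$. By Proposition~\ref{dense}, they are all non-zero at some point of $f(\Gamma')$. Thus $\Gamma'\leq H'(K)$ satisfies $(*)$. In particular $\Gamma'$ is dense in $H'(K)$, and Lemma~\ref{index} applies. Conjugating by $b$ gives the claim.

\medskip
Suppose that $\ell=0$. Then $K=L$ and $P=\Had(L)$. So $G$ has finite index in $H(L)$, and $G=H(L)$ by Fact~\ref{groups}(3). This is (a).

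Suppose that $\ell\geq1$. The automorphism $\si^\ell$ is the identity on $k$, so applying it to $\Had=bH'b\inv$ gives $\Had=\si^\ell(b)H'\si^\ell(b)\inv$. Hence $u=\si^\ell(b)b\inv\in\GL_N(k^{alg})$ normalises $\Had$. Put $\varphi(h)=uhu\inv$. For $h\in\Had(L)$, the matrix $b\inv hb$ is fixed by $\si^\ell$ if and only if $\si^\ell(h)=\varphi(h)$. So $P$ has the form stated in (b).

Finally, the entries of $b$ are algebraic over $k\subseteq\fix(\si^\ell)$, so they have finite orbits under $\si^\ell$. For some positive multiple $e$ of $\ell$, the automorphism $\si^e$ therefore fixes $b$, and with it every element of $\Gamma=b\Gamma'b\inv$. It then permutes each fiber $\Ad\inv(\gamma)$, $\gamma\in\Gamma$, a set of $z=|Z(H)|$ elements. With $n=e\cdot z!$ we get $G\leq H(L\cap\fix(\si^n))$.
\end{proof}

\begin{remark}
Claims 1 and 2 use neither $\si$ nor the definability of $G$. They hold in any algebraically closed field with linearly independent commuting derivations, and so they prove Cassidy's theorem.
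\end{remark}

\begin{remark}\label{example}
In (b), one cannot in general obtain equality with $P$ by passing to a subgroup of finite index. Let $F=\fix(\si)$, and let $G$ be the image of $\SL_2(F)$ in $\PGL_2(\calu)$. It is definable and Zariski dense, and by Fact~\ref{groups}(3) it has no proper subgroup of finite index. Since $\tr\Ad(x)=(\tr x)^2-1$ on $\SL_2$, we have $k=K=F$, and we may take $b=1$. By Claim~3, the $\si$-$\Delta$-closure of $G$ is $\PGL_2(F)$.

By existential closedness there is $a\neq0$ with $\si(a)=-a$. Then $a^2$ is a non-square in $F$, so the class of ${\rm diag}(a^2,1)$ lies in $\PGL_2(F)$ but not in $G$. Hence no conjugate of $G$ is $\si$-$\Delta$-closed, whereas all groups of the form $H(L)$ or $P$ are.
\end{remark}

\section{Definable subgroups of finite index}

In case (a) of Theorem~\ref{main}, $G$ has no proper subgroup of finite index. In case (b), an exact description is obtained by writing the equation of $P$ in the universal covering $\rho:\hat H\to H$; compare Theorems~5.8 and~5.9 of \cite{BCM}. We need one more classical result.

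\begin{fact}\label{steinberg} (Steinberg, \cite{St}, \S11; see also \cite{PR}, \S7.2) If a simply connected absolutely simple group over a field $K$ has a Borel subgroup defined over $K$, then its group of $K$-points is generated by unipotent elements.
\end{fact}

\begin{thm}\label{component}
In case (b) of Theorem~\ref{main}, with $g$, $L$, $\ell$ and $\varphi$ as constructed in its proof, let $\hat\varphi$ be the lift of $\varphi$ to $\hat H$, and put
$$\hat P=\{h\in\hat H(L)\mid\si^\ell(h)=\hat\varphi(h)\}.$$
Then the definable group $\rho(\hat P)$ is the smallest subgroup of finite index of $G^g$.
\end{thm}

\begin{proof}
We keep the previous notation, and assume that $g=1$.

\medskip\noindent
{\bf Claim}. Every absolutely irreducible variety $Y$ over $K$ has a $K$-point.

\smallskip\noindent
We may assume that $Y$ is affine. Let $y$ be a transcendence basis of $K(Y)$ over $K$. Extend $\si^\ell$ to the function field $\calu(Y)$ by the identity on $K(Y)$, and extend each $\delta_i$ by $\delta_iy=0$. These operators commute on $\calu(y)$, hence on its algebraic extension $\calu(Y)$. The derivations $D_{r+1},\ldots,D_m$ defining $L$ vanish on $K(y)$, hence on $K(Y)$. So the generic point of $Y$ satisfies the equations defining $K$, and the claim follows from Fact~\ref{LS}(3).

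\medskip
Let $\hat H'$ be the universal covering of $H'$, which is defined over $k$. Conjugation by $b$ lifts to an isomorphism $\theta:\hat H'\to\hat H$ over $k^{alg}$. Then $\si^\ell(\theta)\circ\theta\inv$ lifts $\varphi$, so it equals $\hat\varphi$, and $\hat P=\theta(\hat H'(K))$. Applying the claim to the variety of Borel subgroups of $\hat H'$, and then Facts~\ref{steinberg} and~\ref{groups}(3), we see that $\hat P$ has no proper subgroup of finite index. Neither does $\rho(\hat P)$.

Let $Q$ and $\hat Q$ be the preimages of $P$ in $H(L)$ and $\hat H(L)$. The map $h\mapsto\hat\varphi(h)\inv\si^\ell(h)$ is a homomorphism from $\hat Q$ to the finite center of $\hat H$, with kernel $\hat P$. So $\rho(\hat P)$ has finite index in $\rho(\hat Q)=Q$, and is the smallest subgroup of finite index of $Q$. By Theorem~\ref{main}, $G$ has finite index in $Q$, and the result follows.
\end{proof}

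\end{document}
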